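\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{nota}{Notation}
\newtheorem*{oftp}{Organization of this paper}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
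\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}

\title[Multinorm one tori and orbit lengths]{Short proofs of the rationality criteria for multinorm one tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hasegawa, Kanai and Oki related the stable and retract rationality of a multinorm one torus to the greatest common divisor of the degrees of its defining fields. In particular, they settled the cases where the splitting group is dihedral or has cyclic Sylow subgroups. We give short proofs of all six of their main theorems by keeping track of this divisor for every subgroup. The proofs use neither the classification for $p$-groups nor the earlier theorems on norm one tori. The only explicit resolution needed comes from the edges and vertices of a polygon.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field, and let $K_1,\dots,K_r$ be finite extensions of $k$ inside a fixed separable closure. The \emph{multinorm one torus} $T_{\bK/k}$ of the \'etale algebra $\bK=\prod_{i=1}^rK_i$ is the kernel of the norm map $\Res_{\bK/k}\G_m\to\G_m$. Throughout the paper, $L_i$ is the Galois closure of $K_i/k$, the field $L$ is any finite Galois extension of $k$ containing every $K_i$, and
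\[
G:=\Gal(L/k),\qquad d:=\gcd([K_1:k],\dots,[K_r:k]).
\]

When $\bK$ is a field, the stable and retract rationality of $T_{\bK/k}$ has a long history; see for instance \cite{EM75}, \cite{CTS77}, \cite{Endo11} and \cite{HY}. Extending work of Endo \cite{Endo01}, Hasegawa, Kanai and Oki \cite{HKO1} treated arbitrary $\bK$ for nilpotent $G$. In the sequel \cite{HKO2}, they obtained the six theorems below, numbered there 1.1, 1.2, 1.3, 1.5, 1.7 and 1.8. Our purpose is to simplify their proofs.

\begin{thm}\label{t:one}
If $d=1$, then $T_{\bK/k}$ is stably rational.
\end{thm}

The next two statements concern algebras with sufficiently independent factors. We call two indices $i\neq j$ \emph{disjoint} if $L_i\cap K_j=k$ or $L_j\cap K_i=k$.

\begin{thm}\label{t:two}
Suppose $d=2$. Then $T_{\bK/k}$ fails to be retract rational in each of the following cases:
\begin{enumerate}
\item $r=2$, the two indices are disjoint, and $4$ divides $[K_1:k]$ or $[K_2:k]$;
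\item there are three pairwise disjoint indices.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:three}
If $d\geq3$ and some two indices are disjoint, then $T_{\bK/k}$ is not retract rational.
\end{thm}

In \cite{HKO2}, these two theorems are deduced from the classification for $p$-groups in \cite{HKO1}.

For two families of groups there is a complete answer. Let $\sP_*(G)$ be the set of primes $p$ for which a $p$-Sylow subgroup $G_p$ is normal and the conjugation map $G\to\Aut(G_p)$ has image of order at least $3$.

\begin{thm}\label{t:cyc}
Suppose that every Sylow subgroup of $G$ is cyclic. Then $T_{\bK/k}$ is retract rational, and it is stably rational exactly when no prime in $\sP_*(G)$ divides $d$.
\end{thm}

The original proof reduces this to the case of a field, which is due to Endo--Miyata \cite[Theorems 1.5, 2.3]{EM75} and Endo \cite[Theorem 3.1]{Endo11}.

The second family consists of the dihedral groups
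\[
D_n:=\gen{\sigma,\tau\mid\sigma^n=\tau^2=(\sigma\tau)^2=1},\qquad n\geq1.
\]

\begin{thm}\label{t:dih}
Suppose $G\cong D_n$.
\begin{enumerate}
\item For odd $d$, the torus $T_{\bK/k}$ is stably rational.
\item For even $d$, stable rationality and retract rationality of $T_{\bK/k}$ are both equivalent to the following condition. There are an identification $G=D_n$, quasi-trivial $k$-tori $S,S'$, and an isomorphism $T_{\bK/k}\times S\cong T_{\bK'/k}\times S'$, where one of the following holds:
\begin{itemize}
\item[(a)] $4\nmid d$, $d\mid 2n$ and $\bK'=L^{\gen{\sigma^{d/2}}}$;
\item[(b)] $4\nmid d$, $d\mid n$ and $\bK'=L^{\gen{\sigma^d,\tau}}$;
\item[(c)] $4\nmid d$, $d\mid n$ and $\bK'=L^{\gen{\sigma^{d/2}}}\times L^{\gen{\sigma^d,\tau}}$;
\item[(d)] $d\mid n$ and $\bK'=L^{\gen{\sigma^d,\tau}}\times L^{\gen{\sigma^d,\sigma\tau}}$.
\end{itemize}
\end{enumerate}
\end{thm}

This theorem has the longest proof in \cite{HKO2}. That proof uses Theorem \ref{t:cyc}, a theorem of Hoshi--Yamasaki \cite{HY}, the classification for $2$-groups, and an explicit coflabby resolution for (c) that occupies all of \cite[\S7]{HKO2}.

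The last statement localizes retract rationality at the primes dividing $d$.

\begin{thm}\label{t:syl}
For each prime $p\mid d$, let $L^{(p)}$ be maximal among the intermediate fields of $L/k$ whose degree over $k$ is prime to $p$. Then $T_{\bK/k}$ is retract rational over $k$ if and only if it is retract rational over each of these fields.
\end{thm}

Let us describe our method. Let $X$ be the $G$-set corresponding to $\bK$. For a subgroup $H$, let $d_H(X)$ be the greatest common divisor of the lengths of the $H$-orbits on $X$. We use four facts, each of which takes a few lines to prove.
\begin{itemize}
\item The function $H\mapsto d_H(X)$ determines the torus up to quasi-trivial factors (Proposition \ref{p:equiv}).
\item Stable rationality is preserved by products of $G$-sets with coprime values of $d_G$ (Proposition \ref{p:prod}).
\item The vertices of a polygon, colored alternately with two colors, give a stably rational torus (Proposition \ref{p:poly}).
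\item If the torus is retract rational, then $H\mapsto d_H(X)$ is determined by its values on cyclic subgroups (Proposition \ref{p:lcm}).
\end{itemize}
Every stably rational case above then reduces to a product of polygons, and Theorem \ref{t:dih} becomes a comparison of three integers. The necessity in Theorem \ref{t:cyc} comes from the fact that a permutation matrix has determinant $\pm1$. For Theorems \ref{t:two} and \ref{t:three}, one application of the Brauer construction (see \cite{Broue}) takes the place of the classification for $p$-groups. The weighted lattices of \cite{HKO1} and \cite{HKO2} are not needed.

Several ingredients have precedents, although we prove all four facts here. The first is an application of Schanuel's lemma; reductions of this kind appear in \cite[Proposition 1.3]{Endo11}, \cite[\S3]{HKO1} and \cite[Theorem 4.2]{HKO2}. The second is a theorem of Florence--Hoshi--Yamasaki \cite[Theorem 7.5]{FHY}, who work with tensor products of extensions and flabby resolutions. We obtain it from Schanuel's lemma as well. The third is also known: see \cite{Endo01} for the square, and \cite[Theorem 6.1]{HKO1} and \cite[Theorem 3.1]{Endo11} in general. The fourth rests on the standard vanishing used in the Tate--Shafarevich obstruction of \cite[\S9]{CTS87}, which we apply on the side of cocharacters. Theorem \ref{t:syl} is obtained by the usual Sylow argument, as in \cite{HKO2}.

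\begin{oftp}
Section \ref{s:basic} states the dictionary between tori and lattices, the only input on rationality that we quote. The four facts are proved in Section \ref{s:mult}. Section \ref{s:one} deals with Theorems \ref{t:one} and \ref{t:syl}. Sections \ref{s:neg}, \ref{s:cyc} and \ref{s:dih} prove the other theorems and can be read independently of one another.
\end{oftp}

\begin{nota}
Groups acting on sets or lattices are finite, and all $G$-sets are finite. Those called $X$, $Y$ or $Z$ are non-empty. We write $G_x$ for the stabilizer of a point $x$, and $X^H$, $M^H$ for the $H$-fixed part of a set or a module. A $G$-lattice is a $\Z[G]$-module which is free of finite rank over $\Z$.
\end{nota}

\section{Basic facts on tori and lattices}\label{s:basic}

A $G$-lattice is \emph{permutation} if it has the form $\Z[S]$ for a $G$-set $S$, and \emph{invertible} if it is a direct summand of such a lattice. Both classes are closed under duality. By Shapiro's lemma, an invertible lattice $F$ satisfies $H^1(H,F)=\Hh^{-1}(H,F)=0$ for all subgroups $H$. A lattice satisfying the second vanishing for all $H$ is called \emph{flabby}. We write $[M]=[M']$ when $M$ and $M'$ become isomorphic after adding permutation lattices.

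\begin{dfn}
A $G$-lattice $M$ is \emph{quasi-permutation} (resp.~\emph{quasi-invertible}) if it embeds in a permutation lattice with a permutation (resp.~invertible) quotient.
\end{dfn}

Both properties are preserved by direct sums and by restriction along any group homomorphism. The next proposition shows that they depend only on $[M]$.

\begin{prop}[{\cite{EM73}, \cite{CTS77}, \cite{Saltman}; see \cite[\S\S2.6, 2.7, 9.5]{Lorenz}}]\label{p:dict}
\leavevmode
\begin{enumerate}
\item Every $G$-lattice $M$ has a flabby resolution, that is, an exact sequence $0\to M\to R\to F\to0$ with $R$ permutation and $F$ flabby. The class $[F]$ depends only on $[M]$. The lattice $M$ is quasi-permutation (resp.~quasi-invertible) if and only if $[F]=[0]$ (resp.~$F$ is invertible).
\item A $k$-torus split by $L$ is stably (resp.~retract) rational if and only if its character group is a quasi-permutation (resp.~quasi-invertible) $\Gal(L/k)$-lattice.
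\end{enumerate}
\end{prop}

\section{Character groups and orbit lengths}\label{s:mult}

For a $G$-set $X$, let $\varepsilon\colon\Z[X]\to\Z$ be the sum of the coefficients, and put
\[
I_X:=\Ker\varepsilon,\qquad J_X:=\Hom(I_X,\Z).
\]
The character group of $T_{\bK/k}$ is $J_X$ for
\begin{equation}\label{e:X}
X=X_1\sqcup\dots\sqcup X_r,\qquad X_i:=G/\Gal(L/K_i).
\end{equation}
By duality, $J_X$ is quasi-permutation (resp.~quasi-invertible) if and only if there is an exact sequence
\begin{equation}\label{e:res}
0\to F\to R\to I_X\to0
\end{equation}
with $R$ permutation and $F$ permutation (resp.~invertible).

\begin{dfn}
For a subgroup $H$ of $G$, let $d_H(X)$ be the greatest common divisor of the lengths of the $H$-orbits on $X$. Equivalently, $\varepsilon(\Z[X]^H)=d_H(X)\Z$. We write $X\sim Y$ if $d_H(X)=d_H(Y)$ for all $H$.
\end{dfn}

For the set \eqref{e:X}, we have $d_G(X)=d$.

\begin{lem}\label{l:index}
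Let $H'\subset H$ be subgroups of $G$.
\begin{enumerate}
\item $d_{H'}(X)$ divides $d_H(X)$. If $H'$ is a $p$-Sylow subgroup of $H$, then $d_{H'}(X)$ is the $p$-part of $d_H(X)$.
\item If $H$ is cyclic, then $d_{H'}(X)=d_H(X)/\gcd(d_H(X),(H:H'))$.
\item If $d_G(Y)$ and $d_G(Z)$ are coprime, then $d_G(Y\times Z)=d_G(Y)d_G(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): The inclusion $\Z[X]^H\subset\Z[X]^{H'}$ and the trace in the other direction give $d_{H'}(X)\mid d_H(X)\mid(H:H')d_{H'}(X)$. If $H'$ is a $p$-group, then $d_{H'}(X)$ is a power of $p$.

(ii): An $H$-orbit of length $\ell$ splits into $H'$-orbits of length $\ell/\gcd(\ell,(H:H'))$. Now take the minimum of the valuations at each prime.

(iii): The two projections show that both factors divide $d_G(Y\times Z)$. Tensoring invariant elements gives the opposite divisibility.
\end{proof}

\begin{cor}\label{c:cyc}
Suppose that $d_G(X)=d_G(Y)$, and that the $p$-Sylow subgroups of $G$ are cyclic for each prime $p$ dividing this number. Then $X\sim Y$.
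\end{cor}

\begin{proof}
By Lemma \ref{l:index} (i), it suffices to compare $d_H(X)$ and $d_H(Y)$ when $H$ lies in a Sylow subgroup $G_p$, and we have $d_{G_p}(X)=d_{G_p}(Y)$. If this value is $1$, both numbers are $1$. Otherwise Lemma \ref{l:index} (ii) applies.
\end{proof}

\begin{lem}[Schanuel]\label{l:sch}
Let $f\colon A\to M$ and $g\colon B\to M$ be homomorphisms of $G$-lattices, each of which factors through the other. Then $\Ker f\oplus B\cong\Ker g\oplus A$.
\end{lem}

\begin{proof}
The projections of $A\times_MB$ to $B$ and to $A$ have kernels $\Ker f$ and $\Ker g$. The two factorizations provide sections.
\end{proof}

\begin{prop}\label{p:equiv}
If $X\sim Y$, then $I_X\oplus\Z[Y]\cong I_Y\oplus\Z[X]$. In particular, $[J_X]=[J_Y]$.
\end{prop}

\begin{proof}
For $x\in X$, we have $d_{G_x}(Y)=d_{G_x}(X)=1$, so $\Z[Y]^{G_x}$ contains an element with $\varepsilon=1$. Sending one point $x$ of each orbit to such an element defines a $G$-homomorphism $\Z[X]\to\Z[Y]$ compatible with $\varepsilon$. By symmetry there is also one in the other direction, and Lemma \ref{l:sch} applies.
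\end{proof}

\begin{prop}[{cf.~\cite[Theorem 7.5]{FHY}}]\label{p:prod}
If $d_G(Y)$ and $d_G(Z)$ are coprime, then $[J_{Y\times Z}]=[J_Y\oplus J_Z]$.
\end{prop}

\begin{proof}
Choose $u\in\Z[Y]^G$ and $v\in\Z[Z]^G$ with $\varepsilon(u)+\varepsilon(v)=1$. Consider
\begin{align*}
f&\colon\Z[Y]\oplus\Z[Z]\to\Z^2,&(a,b)&\mapsto(\varepsilon(a),\varepsilon(b)),\\
g&\colon\Z[Y\times Z]\oplus\Z\to\Z^2,&(w,t)&\mapsto(\varepsilon(w)+t\varepsilon(u),\ \varepsilon(w)-t\varepsilon(v)).
\end{align*}
Their kernels are $I_Y\oplus I_Z$ and $I_{Y\times Z}$. We have $g=f\alpha$ and $f=g\beta$, where for $y\in Y$ and $z\in Z$,
\begin{align*}
\alpha(y\otimes z,0)&=(y,z),&\alpha(0,1)&=(u,-v),\\
\beta(y,0)&=(y\otimes v,1),&\beta(0,z)&=(u\otimes z,-1).
\end{align*}
Apply Lemma \ref{l:sch} and dualize.
\end{proof}

\begin{prop}\label{p:poly}
For $e\geq1$, put $\Pi_e:=D_e/\gen{\tau}\sqcup D_e/\gen{\sigma\tau}$. Then $J_{\Pi_e}$ is a quasi-permutation $D_e$-lattice.
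\end{prop}

\begin{proof}
Regard $g\in D_e$ as an edge joining the black vertex $g\gen\tau$ to the white vertex $g\gen{\sigma\tau}$. The resulting graph is a $2e$-gon. Define $\Z[D_e]\oplus\Z\to I_{\Pi_e}$ by sending an edge to its black end minus its white end, and $1\in\Z$ to the sum of the white vertices minus the sum of the black ones. This map is onto because the graph is connected.

An element $(\sum a_gg,t)$ lies in the kernel if and only if, at each vertex, the coefficients of the two edges add up to $t$. This means that the coefficients alternate around the polygon between two values with sum $t$. Hence the kernel has the basis $(m_1,1)$, $(m_2,1)$, where $m_1$ and $m_2$ are the two sums of every second edge. The group $D_e$ permutes this basis, so we have a sequence \eqref{e:res}.
\end{proof}

Any homomorphism $G\to D_e$ therefore makes $\Pi_e$ a $G$-set with $J_{\Pi_e}$ quasi-permutation. If its image contains $\sigma$, then $d_G(\Pi_e)=e$.

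\begin{prop}\label{p:lcm}
If $J_X$ is quasi-invertible, then for every subgroup $H$ of $G$,
\[
d_H(X)=\lcm\bigl(d_{\gen h}(X)\mid h\in H\bigr).
\]
\end{prop}

\begin{proof}
By Shapiro's lemma, a class in $H^2(H,\Z[S])$ is determined by the characters of the stabilizers $H_s$ that one gets by restricting to $H_s$ and taking the coordinate at $s$. Hence a class that vanishes on every cyclic subgroup is zero. This property passes to $H^2(H,F)$ for invertible $F$. It then passes to $H^1(H,I_X)$, which embeds in $H^2(H,F)$ by \eqref{e:res}. But $H^1(H,I_X)=\Z/d_H(X)$, and the restriction maps are the natural projections onto $\Z/d_{\gen h}(X)$.
\end{proof}

\section{Proof of Theorems \ref{t:one} and \ref{t:syl}}\label{s:one}

In the proofs of the six theorems, $X$ is the $G$-set \eqref{e:X}, and we use Proposition \ref{p:dict} (ii) without comment.

\begin{proof}[Proof of Theorem \ref{t:one}]
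Every $d_H(X)$ equals $1$, so $X\sim G/G$. Proposition \ref{p:equiv} gives $[J_X]=[0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:syl}]
The field $L^{(p)}$ is the fixed field of a $p$-Sylow subgroup $G_p$. Necessity follows by restriction. Conversely, take a flabby resolution $0\to J_X\to R\to F\to0$. Then $F$ is invertible over $G_p$ for every $p$: by hypothesis if $p\mid d$, and by Theorem \ref{t:one} otherwise, since then $d_{G_p}(X)=1$. The indices $(G:G_p)$ have no common factor, so $F$ is a direct summand of the invertible $G$-lattice $\bigoplus_{p\mid\#G}\Ind_{G_p}^GF$ (we may assume $G\neq1$).
\end{proof}

\section{Proof of Theorems \ref{t:two} and \ref{t:three}}\label{s:neg}

Given a set $X$ with a group action, we call a subgroup \emph{fixing} if it has a fixed point on $X$.

\begin{lem}\label{l:brauer}
Let $P$ be a $p$-group and $X$ a $P$-set such that $X^P=\emptyset$ and $J_X$ is quasi-invertible. Suppose $P=NH$, where $N$ and $H$ are fixing subgroups and $N$ is normal. Then $p=2$, and there is a fixing subgroup $A$ of index $2$ which contains every fixing subgroup containing $N$.
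\end{lem}

\begin{proof}
Put $Y:=X^N$ and $V:=\Ker(\varepsilon\colon\F_p[Y]\to\F_p)$.

\textbf{Step 1.} We show that $V$ is a direct summand of a permutation $\F_p[P]$-module. The Brauer construction
\[
M(N):=M^N\Big/\Bigl(pM^N+\sum_{Q\subsetneq N}\Tr_{N/Q}M^Q\Bigr)
\]
is an additive functor from $P$-lattices to $\F_p[P]$-modules. The basis of $N$-orbit sums shows that $\Z[S](N)=\F_p[S^N]$.

Take a sequence \eqref{e:res} with $F$ invertible. A point $y\in Y$ splits $\varepsilon\colon\Z[X]\to\Z$ over $N$, and the elements $x-y$ with $x\neq y$ form a basis of $I_X$ permuted by $N$. Hence $\Ext^1_N(I_X,F)=0$, and \eqref{e:res} also splits over $N$. These two splittings give $I_X(N)=V$ and an exact sequence
\begin{equation}\label{e:br}
0\to F(N)\to R(N)\to V\to0.
\end{equation}

Embed $F$ as a direct summand in some $\Z[S]$, and let $\pi\colon F\to\Z[S^N]$ be the induced projection. Then $\pi(N)$ is split injective. For a subgroup $U\supset N$, we have
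\[
\Ext^1_P(I_X,\Z[P/U])=H^1(U,J_X)=\Ker\bigl(H^2(U,\Z)\to H^2(U,\Z[X])\bigr).
\]
This is the group of characters of $U$ that are trivial on all the stabilizers $U_x$. It vanishes because $U=N(U\cap H)$. Therefore $\pi$ extends to $R$, and so \eqref{e:br} splits over $P$. As $R(N)$ is a permutation module, Step 1 is complete.

\textbf{Step 2.} Write $V$ as the image of an idempotent $P$-endomorphism $\theta$ of a permutation module $\F_p[W]$. The trace of $\theta$ is $\#Y-1=-1$ in $\F_p$, and its diagonal entries are constant on $P$-orbits. Hence the entry at some $w\in W^P$ is non-zero. Then $v:=\theta(w)\in V$ is invariant, and the coordinate at $w$ is an invariant linear form $\lambda$ on $V$ with $\lambda(v)\neq0$.

Extend $\lambda$ to a linear form on $\F_p[Y]$. Since $\lambda$ is invariant on $V$, the difference $\psi(g):=\lambda(gy)-\lambda(y)$ does not depend on $y\in Y$. Thus $\psi\colon P\to\F_p$ is a homomorphism. As $v$ is a combination of orbit sums, some orbit $O\subset Y$ satisfies $\sum_{y\in O}\lambda(y)\neq0$. Since $p\mid\#O$, this forces $\psi\neq0$. Then $\lambda$ takes each value equally often on $O$, and so
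\[
\frac{\#O}{p}\sum_{a\in\F_p}a\neq0.
\]
This is possible only if $p=2$ and $\#O=2$. The subgroup $A:=\Ker\psi$ has index $2$ and contains the stabilizer of every point of $Y$. It is fixing, because it equals the stabilizer of a point of $O$.
\end{proof}

\begin{prop}\label{p:two}
Under the hypotheses of Lemma \ref{l:brauer}, the group $P$ has exactly two maximal fixing subgroups, and both have index $2$.
\end{prop}

\begin{proof}
We first claim that a non-fixing subgroup $U$ cannot have three distinct fixing subgroups $A_1,A_2,A_3$ of index $2$. If $A_1\cap A_2\subset A_3$, then $U=A_1\cup A_2\cup A_3$. Proposition \ref{p:lcm} then gives $d_U(X)=1$, so the $2$-group $U$ is fixing. Otherwise $U=(A_1\cap A_2)A_3$, and Lemma \ref{l:brauer} puts $A_1$ and $A_2$ in a single subgroup of index $2$ in $U$. Both conclusions are absurd, and the claim follows.

Let $A$ be as in Lemma \ref{l:brauer}. Since $H\not\subset A$, there is a maximal fixing subgroup $B\neq A$. Its normalizer $U$ is strictly larger than $B$, hence non-fixing, and $U=B(A\cap U)$. Lemma \ref{l:brauer} for $U$ and the maximality of $B$ give $(U:B)=2$. If $U\neq P$, some $g\in P\setminus U$ normalizes $U$, and the subgroups $A\cap U$, $B$, $gBg^{-1}$ contradict the claim. Thus $(P:B)=2$. The claim for $P$ shows that $B$ is unique.
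\end{proof}

\begin{proof}[Proof of Theorems \ref{t:two} and \ref{t:three}]
Suppose that $J_X$ is quasi-invertible. Let $p$ be any prime dividing $d$, and $P$ a $p$-Sylow subgroup of $G$. Then $X^P=\emptyset$. For each $i$, choose any point $x_i$ in a shortest $P$-orbit on $X_i$, and let $P_i$ be its stabilizer in $P$. By Lemma \ref{l:index} (i), $(P:P_i)$ is the $p$-part of $[K_i:k]$. Hence $P_i$ is a $p$-Sylow subgroup of $G_{x_i}$.

Assume $L_i\cap K_j=k$, and put $N_i:=\Gal(L/L_i)$. Then $G_{x_j}$ maps onto $G/N_i$, so $P_j$ maps onto a $p$-Sylow subgroup of $G/N_i$. Therefore
\begin{equation}\label{e:PP}
P=(P\cap N_i)P_j=P_iP_j,
\end{equation}
and Lemma \ref{l:brauer} gives $p=2$ and $d_P(X)=2$. Since $p$ was arbitrary, we get $d=2$. This proves Theorem \ref{t:three}.

Let $A$ and $B$ be the two subgroups in Proposition \ref{p:two}. Every $P_i$ lies in one of them, and by \eqref{e:PP} the groups for two disjoint indices cannot lie in the same one. This rules out three pairwise disjoint indices, which proves Theorem \ref{t:two} (ii).

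In case (i), say $4\mid[K_2:k]$. Then neither $A$ nor $B$ has a fixed point on $X_2$, so each is the stabilizer of a point in a shortest $P$-orbit on $X_1$. We can therefore choose $x_1$ with $P_1\supset P_2$, contrary to \eqref{e:PP}.
\end{proof}

\section{Proof of Theorem \ref{t:cyc}}\label{s:cyc}

\begin{lem}\label{l:det}
Let $Q$ be a normal subgroup of prime order $p$ in a group $G$, and let $X$ be a $G$-set on which $Q$ acts freely. If $J_X$ is quasi-permutation, then the image of $G$ in $\Aut(Q)=\F_p^\times$ lies in $\{\pm1\}$.
\end{lem}

\begin{proof}
Take \eqref{e:res} with $F=\Z[S]$ and $R=\Z[W]$. Since $\Z[X]$ is free over $\Z[Q]$, we have
\[
\Hh^{-1}(Q,I_X)=\Hh^{-2}(Q,\Z)=Q,\qquad\Hh^0(Q,I_X)=\Hh^{-1}(Q,\Z)=0.
\]
The Tate cohomology of $Q$ thus turns \eqref{e:res} into an exact sequence of $\F_p[G]$-modules
\[
0\to Q\to\F_p[S^Q]\to\F_p[W^Q]\to0,
\]
where $G$ acts on $Q$ by conjugation. Each $g\in G$ has determinant $\pm1$ on the last two modules, hence also on $Q$.
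\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cyc}]
A group whose Sylow subgroups are all cyclic has the form $G=N\rtimes C$, with $N$ and $C$ cyclic of coprime orders \cite[Theorem 9.4.3]{Hall}.

Assume that no prime in $\sP_*(G)$ divides $d$. Let $p\mid d$, and let $q$ be the $p$-part of $d$. We construct a homomorphism $G\to D_q$ whose image contains $\sigma$. If $p\mid\#C$, map $C$ onto $\gen\sigma$. If $p\mid\#N$, then $G_p$ is normal, and $C$ acts on it through a group whose order is at most $2$ and prime to $p$. Thus $C$ acts on $G_p$ through $\{\pm1\}$, and we take
\[
N\rtimes C\to(N/N^q)\rtimes\{\pm1\}=D_q,
\]
where $N^q$ is the subgroup of $q$-th powers. Lemma \ref{l:index} (iii) and Corollary \ref{c:cyc} now give $X\sim\prod_q\Pi_q$. Hence $J_X$ is quasi-permutation by Propositions \ref{p:equiv}, \ref{p:prod} and \ref{p:poly}.

This argument applies to every set acted on by a cyclic group, for which $\sP_*$ is empty. By Theorem \ref{t:syl}, the torus $T_{\bK/k}$ is therefore retract rational for every value of $d$.

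Conversely, assume that $J_X$ is quasi-permutation. Let $p\mid d$ be such that $G_p$ is normal, and let $q$ be the $p$-part of $d$. Let $N_0$ be the subgroup of index $q$ in $G_p$, which is normal in $G$. Since $d_{G_p}(X)=q$, all stabilizers in $G_p$ lie in $N_0$. Hence $G_p/N_0$ acts freely on the orbit set $\overline X:=N_0\backslash X$, and the $p$-part of $d_G(\overline X)$ is $q$. Passing to $\overline X$ divides the length of each $G$-orbit by a power of $p$, so $d_G(\overline X)=d$.

By Corollary \ref{c:cyc} and Proposition \ref{p:equiv}, $J_{\overline X}$ is quasi-permutation over $G$. It is so over $G/N_0$ as well: taking $N_0$-invariants preserves permutation lattices, and it keeps \eqref{e:res} exact because $H^1(N_0,F)=0$. Apply Lemma \ref{l:det} to the subgroup $Q$ of order $p$ in $G_p/N_0$. The image of $G$ in $\Aut(G_p)$ has order prime to $p$, whereas the kernel of $\Aut(G_p)\to\Aut(Q)$ is a $p$-group. This image therefore embeds in $\{\pm1\}$, and $p\notin\sP_*(G)$.
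\end{proof}

\section{Proof of Theorem \ref{t:dih}}\label{s:dih}

Identify $G$ with $D_n$. For a $G$-set $Y$, put
\[
\delta(Y):=\bigl(d_{\gen\sigma}(Y),\ d_{\gen\tau}(Y),\ d_{\gen{\sigma\tau}}(Y)\bigr).
\]

\begin{lem}\label{l:triple}
If $J_X$ and $J_Y$ are quasi-invertible and $\delta(X)=\delta(Y)$, then $X\sim Y$.
\end{lem}

\begin{proof}
A cyclic subgroup of $G$ lies in $\gen\sigma$ or is conjugate to $\gen\tau$ or $\gen{\sigma\tau}$. Apply Lemma \ref{l:index} (ii) and Proposition \ref{p:lcm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dih}]
(i): Here $d\mid n$, so $G$ acts on $\Pi_d$ through $D_n\to D_d$. The Sylow subgroups of $G$ for odd primes are cyclic, so $X\sim\Pi_d$ by Corollary \ref{c:cyc}. Propositions \ref{p:equiv} and \ref{p:poly} finish the proof.

(ii): Write $d=2m$. The $G$-sets $X'$ corresponding to the algebras $\bK'$ are listed below. Recall that $m$ is odd in (a)--(c), and that $n$ is even in (b)--(d).
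\[
\begin{array}{c|c|c}
&X'&\delta(X')\\\hline
\text{(a)}&G/\gen{\sigma^m}&(m,2,2)\\
\text{(b)}&G/\gen{\sigma^{2m},\tau}&(2m,1,2)\\
\text{(c)}&G/\gen{\sigma^m}\sqcup G/\gen{\sigma^{2m},\tau}&(m,1,2)\\
\text{(d)}&\Pi_d&(d,1,1)
\end{array}
\]

We first show that each $J_{X'}$ is quasi-permutation. For (d), this is Proposition \ref{p:poly}. Put
\[
Y:=G/\gen{\sigma^m,\tau},\qquad Z_1:=G/\gen\sigma,\qquad Z_2:=G/\gen{\sigma^2,\tau}.
\]
In (a), (b) and (c), we have $X'\cong Y\times Z$ with $Z=Z_1$, $Z_2$ and $Z_1\sqcup Z_2$, respectively. Here $d_G(Y)=m$ and $d_G(Z)=2$ are coprime. The lattice $J_Y$ is quasi-permutation by (i). So is $J_Z$, because $Z\sim\Pi_2$ for a suitable homomorphism $G\to D_2$. Indeed, $Z_1\sqcup Z_2$ is $\Pi_2$ under an isomorphism $G/\gen{\sigma^2}\cong D_2$, and $Z_i\sim Z_i\sqcup Z_i$ is $\Pi_2$ under a surjection of $G$ onto the subgroup $\gen\sigma$ of $D_2$. Proposition \ref{p:prod} now applies. Hence the condition in (ii) implies stable rationality, and therefore retract rationality.

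Conversely, assume that $J_X$ is quasi-invertible. An automorphism of $D_n$ exchanges $\tau$ and $\sigma\tau$. So, after changing the identification $G=D_n$, we may assume that $\delta(X)$ is $(e,1,1)$, $(e,2,2)$ or $(e,1,2)$, where $e\mid n$. By Proposition \ref{p:lcm}, $d$ is the least common multiple of the three entries.

\textbf{Case 1.~$\delta(X)=(e,1,1)$.} Then $d=e$, and we are in row (d).

\textbf{Case 2.~$\delta(X)=(e,2,2)$.} No element outside $\gen\sigma$ has a fixed point, so each $G$-orbit consists of two $\gen\sigma$-orbits of equal length. Thus $2e=d=\lcm(e,2)$. Hence $e$ is odd, and we are in row (a).

\textbf{Case 3.~$\delta(X)=(e,1,2)$.} Since $\tau$ and $\sigma\tau$ are not conjugate, $n$ is even, and so $d=\lcm(e,2)$ divides $n$. If $e$ is odd, we are in row (c). If $e$ is even, consider the subgroup $\gen{\sigma^2,\sigma\tau}\cong D_{n/2}$. Its elements outside $\gen{\sigma^2}$ are conjugate in $G$ to $\sigma\tau$, so they have no fixed points. Case 2 for this subgroup shows that $d_{\gen{\sigma^2}}(X)=e/2$ is odd, and we are in row (b).

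In every case $\delta(X)=\delta(X')$ for some $X'$ in the table, so $X\sim X'$ by Lemma \ref{l:triple}. Proposition \ref{p:equiv} gives the required isomorphism
\[
T_{\bK/k}\times\Res_{\bK'/k}\G_m\cong T_{\bK'/k}\times\Res_{\bK/k}\G_m.\qedhere
\]
\end{proof}

\end{document}
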